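# Martingale Property in Terms of Capacities: Feller and Mijatović–Urusov Tests for Stochastic Heat Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** For one-dimensional diffusions, two integral tests decide whether a stochastic exponential is a true or a strict local martingale. We prove tests of this kind in infinite dimensions. A system of stochastic heat equations with an arbitrary convex potential can leave its convex state space if and only if the boundary has positive capacity. The capacity is computed from the ground state of a finite-dimensional Schrödinger operator. Together with a classification of boundary points into good and bad ones, this gives deterministic necessary and sufficient conditions for the martingale property. As a case study we settle the scalar equation with any non-increasing drift, and strings with inverse-square repulsion.

## 1. Deterministic Tests for Martingality

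### 1.1. Introduction

Girsanov's theorem applies only when the candidate density is a true martingale. Integrability conditions of Novikov type are sufficient for this, but far from necessary. For one-dimensional diffusions, Mijatović and Urusov [19] found a complete deterministic answer. To recall a special case, let $B$ be a Brownian motion on $(0,\infty)$ stopped at zero, and let $b=-V'/2$ with $V$ convex. Then $\mathcal E(b(B)\cdot B)$ is a martingale if and only if
$$\int_{0+} y\,b(y)^2\,dy<\infty\qquad\text{or}\qquad\int_{0+}e^{V(y)}\,dy=\infty. \tag{1.1}$$
The second condition is Feller's test for the diffusion with drift $b$ to avoid zero. Under the first, zero is a *good* boundary point: both diffusions reach it, and martingality holds nevertheless.

Beyond dimension one, Ruf [23] and Criens and Glau [5, 6] reduce martingality to path properties of a modified equation. The article [5] does so for Hilbert-space-valued semimartingales and notes that the boundary classification of [19] has no direct extension. Its explicit conditions in infinite dimensions require linear growth. In finite dimensions, criteria of Khasminskii and Fichera type are given in [6] and [2].

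We ask for the counterpart of (1.1) for the system
$$\partial_tu=\tfrac12\partial_x^2u+b(u)+\dot W,\qquad x\in\mathbb T=\mathbb R/\mathbb Z. \tag{1.2}$$
Here $\dot W$ is $d$-dimensional space-time white noise, $u$ takes values in a convex domain $D$, and $b=-\frac12\nabla V$ with $V$ convex. The singularity of $V$ at $\partial D$ is unrestricted.

Earlier work on whether $u$ reaches $\partial D$ concentrates on powers $b(y)=\kappa y^{-\alpha}$ on $(0,\infty)$. Mueller [20] and Mueller and Pardoux [21] identified the critical exponent $\alpha=3$, and Zambotti [25] constructed the critical equation. For that equation with Dirichlet boundary conditions, Dalang, Mueller and Zambotti [9] showed that zero is reached if $\kappa\le1$ and avoided if $\kappa>15/8$. They conjectured that it is reached exactly when $\kappa<15/8$. For hitting problems with regular coefficients, see [7, 8, 13, 22]. Our contributions are the following.

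Firstly, we prove an exact test for explosion, for every $d$ and every convex $V$, cf. Theorem 3.1. It characterizes martingality whenever the driving equation does not explode, cf. Corollary 3.2.

Secondly, we take the linear heat equation as driver, which does leave $D$. We identify good and bad boundary points, cf. Theorem 3.4.

Thirdly, we evaluate the tests. On $D=(0,\infty)$, condition (1.1) becomes
$$\int_{0+} y^5\,b(y)^2\,dy<\infty\qquad\text{or}\qquad\int_{0+}\frac{y^4}{\Phi(y)^2}\,dy=\infty, \tag{1.3}$$
where $\Phi>0$ solves $\frac12\Phi''=V\Phi$ near zero with $\Phi(0+)=0$. To illustrate, for $b(y)=\kappa y^{-\alpha}$ with $\kappa,\alpha>0$ the stochastic exponential is a strict local martingale if and only if $\alpha=3$ and $\kappa<15/8$.

Several classical ideas enter the proofs: Gaussian domination [11], the forward-backward decomposition [18], coupling by change of measure [1], and the argument of Jeulin's lemma [16]. Our energy is a weighted form of the dyadic energy in [15]. Exactness comes from two further steps: a majorization of hitting functionals by the transition semigroup, and a coupling confined to a single space-time box.

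Two restrictions should be stated. The only explosive driver we treat is the linear equation. For this driver, our criterion is an equivalence when every boundary point is good or bad, which is automatic for $d=1$ but is an assumption for $d\ge2$.

Section 1.2 recalls the reduction to the modified equation, and Section 2 introduces the setting. Section 3 contains the main results and their proofs. The case study is in Section 4, and auxiliary facts are collected in the appendices.

**A Remark on Notation:** We write $u_t=u(t,\cdot)$, and $p_t$ for the heat kernel on $\mathbb T$. The stochastic convolution started at time $s$ is $\mathcal N^s_t=\int_s^tp_{t-s'}*dW_{s'}$. Lebesgue measure of a set is denoted by $|\cdot|$. Constants $c,C>0$ may change from line to line.

### 1.2. A First Description of Martingality

Let $\emptyset\ne D\subsetneq\mathbb R^d$ be open, and exhaust it by open sets $D_j\Subset D_{j+1}$. Fix $u_0\in C(\mathbb T;D)$. For locally Lipschitz $b:D\to\mathbb R^d$, equation (1.2) has a unique mild solution up to the *explosion time* $\zeta=\lim_j\zeta_j$, where $\zeta_j=\inf\{t:u_t(\mathbb T)\not\subset D_j\}$. We send the solution to a grave at $\zeta$, denote its law by $P^b$, and write $(\mathcal F_t)$ for the canonical filtration.

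Let $a$ be a second locally Lipschitz drift, the *driver*. Put
$$A_t=\int_0^{t\wedge\zeta}\!\!\int_{\mathbb T}|b-a|^2(u)\,dx\,ds,\qquad Z_t=\exp\Big(\int_0^{t\wedge\zeta}\!\!\int_{\mathbb T}(b-a)(u)\cdot dW-\tfrac12A_t\Big),$$
where $Z$ is defined under $P^a$, and $Z_t=0$ on $\{A_t=\infty\}$. Then $Z$ is a non-negative local $P^a$-martingale, cf. [5, Appendix B]. The next lemma is standard, cf. [6, 23].

**Lemma 1.1.** *For $G\in\mathcal F_t$ we have $E^a[Z_t;G]=P^b(G\cap\{A_t<\infty\})$. In particular, $Z$ is a martingale if and only if $P^b(A_t<\infty)=1$ for all $t$.*

*Proof:* For $G\in\mathcal F_{t\wedge\zeta_i}$ and $j\ge i$, Girsanov's theorem gives
$$E^a[Z_{t\wedge\zeta_j};G,\,A_{t\wedge\zeta_j}\le k]=P^b(G,\,A_{t\wedge\zeta_j}\le k).$$
The integrands on the left have second moment at most $e^k$. Let $j\to\infty$, then $k\to\infty$, and apply the monotone class theorem. ∎

## 2. Convex Potentials, Capacities and Gibbs Measures

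### 2.1. The Exit Set

**Standing Assumption.** *The set $D$ is convex, $V:D\to\mathbb R$ is convex with locally Lipschitz gradient, and $b=-\frac12\nabla V$.*

Let $\rho$ be the infimum of all affine functions $\pi$ with $|\nabla\pi|=1$ and $\pi\ge0$ on $D$. It is concave and $1$-Lipschitz on $\mathbb R^d$. On $\bar D$ the infimum is attained and equals the distance to $\partial D$.

By Lemma A.2, the solution is bounded on $[0,\zeta\wedge T)$ for every $T$. On $\{\zeta<\infty\}$, the *exit set* $\Xi$ consists of all points of $\partial D$ which are limits of values $u(t_i,x_i)$ with $t_i\uparrow\zeta$. It is compact and non-empty. On $\{\zeta=\infty\}$ we put $\Xi=\emptyset$.

### 2.2. The Capacity

Put $U(y)=V(y)+|y|^2$. The operator $H=-\frac12\Delta+U$ on $D$, with Dirichlet boundary condition, has compact resolvent. Let $\varphi>0$ be its normalized ground state.

Let $\mathcal D_k$ be the family of half-open dyadic cubes in $\mathbb R^d$ of side $r_k=2^{-k}$. For $Q\in\mathcal D_k$, let $3Q$ be the concentric cube of side $3r_k$. For finite measures $m,\nu$ set, with $0/0=0$,
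$$I_m(\nu)=\sum_{k\ge0}r_k^6\sum_{Q\in\mathcal D_k}\frac{\nu(Q)^2}{m(3Q)}.$$

**Definition 2.1.** The *capacity* of $E\subset\partial D$ is $\operatorname{Cap}(E)=\sup_\nu1/I_{\varphi^2dy}(\nu)$, where $\nu$ runs over the probability measures with compact support in $E$.

### 2.3. Stationary Approximations

Let $\mathbf L$ be the $\sigma$-finite law of $y+\beta$, where $y$ is distributed according to Lebesgue measure and $\beta$ is an independent standard Brownian bridge in $\mathbb R^d$. Let $\mu$ be the probability measure on $C(\mathbb T;D)$ proportional to $\exp(-\int_{\mathbb T}U(\omega)\,dx)\,\mathbf L(d\omega)$. It is invariant under rotations of $\mathbb T$. Let $m$ be the law of $\omega(0)$ under $\mu$.

By Lemma B.2, $m$ is comparable to $\varphi^2dy$ on bounded sets. Hence *we may use $I_m$ to decide whether a set has positive capacity.*

Put $V_n(y)=\inf_{z\in D}(V(z)+n|y-z|^2)$ and $U_n=V_n+|y|^2$. The functions $V_n$ are convex on $\mathbb R^d$ and have Lipschitz gradients. They increase to $V$ on $D$ and to $\infty$ outside $\bar D$, and $\nabla V_n\to\nabla V$ locally uniformly on $D$. Define $\mu_n$ and $m_n$ as above, with $(U_n,\mathbb R^d)$ in place of $(U,D)$.

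Equation (1.2) with drift $-\frac12\nabla U_n$ is reversible with respect to $\mu_n$, cf. [12] and [10, Section 8.6]. We write $u^n$ for its stationary solution. We write $u^*$ for the solution with drift $-\frac12\nabla U$ and initial law $\mu$, and $P^*$ for its law.

**Lemma 2.2.** *We have $\mu_n\to\mu$ in total variation. The processes can be coupled so that, for all $j$ and $T$, $u^n\to u^*$ in probability, uniformly on $[0,\zeta_j(u^*)\wedge T]\times\mathbb T$.*

*Proof:* For fixed $\beta$, the set $\{y:y+\beta(\mathbb T)\subset\bar D\}$ is convex, and its interior points satisfy $y+\beta(\mathbb T)\subset D$. Thus loops in $\bar D$ which touch $\partial D$ form an $\mathbf L$-null set. The first claim follows by dominated convergence.

Now use the same noise, and initial values which agree with probability tending to one. When they agree, monotonicity of $\nabla U_n$ and Lemma A.1 bound the difference by $T\sup_{\bar D_j}|\nabla V_n-\nabla V|$. ∎

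**Lemma 2.3.** *Let $K\subset\partial D$ be compact and $O\subset\partial D$ relatively open.*

(i) *If $P^*(\zeta\le1,\,\Xi\cap K\ne\emptyset)=0$, then $P^b(\Xi\cap K\neq\emptyset)=0$.*

(ii) *If $P^*(\zeta\le t,\,\Xi\subset O)>0$ for all $t>0$, then the same holds for $P^b$.*

*Proof:* Put $b'=-\frac12\nabla U$. The difference $b-b'$ is bounded on bounded sets. By Lemmas 1.1 and A.2, $P^b$ and $P^{b'}$ are equivalent on each $\mathcal F_t$. By the Markov property at rational times, it suffices to show that for $s>0$ the $P^{b'}$-law of $u_s$ on $\{\zeta>s\}$ is equivalent to $\mu$. By Lemma 1.1 we may replace $b'$ by $0$.

Let $v$ solve the linear equation in $\mathbb R^d$. Kakutani's theorem, applied to the Fourier coefficients, shows that the law of $v_s$ is equivalent to $\mathbf L$. Given $v_s=\omega\in C(\mathbb T;D)$, the field $v$ is a Gaussian bridge. Its Cameron–Martin space contains all smooth functions vanishing at times $0$ and $s$. Its support therefore contains the linear interpolation from $u_0$ to $\omega$, so it stays in $D$ with positive probability. ∎

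## 3. Main Results

### 3.1. Martingality in Terms of Capacities

All statements hold for every initial value $u_0\in C(\mathbb T;D)$.

**Theorem 3.1.** *We have $P^b(\zeta=\infty)=1$ if and only if $\operatorname{Cap}(\partial D)=0$. More precisely:*

(i) *If $K\subset\partial D$ is compact and $\operatorname{Cap}(K)=0$, then $P^b$-a.s. $\Xi\cap K=\emptyset$.*

(ii) *If $O\subset\partial D$ is relatively open and $\operatorname{Cap}(O)>0$, then $P^b(\zeta\le t,\,\Xi\subset O)>0$ for all $t>0$.*

**Corollary 3.2.** *Let $a$ be any locally Lipschitz driver with $P^a(\zeta=\infty)=1$. Then $Z$ is a $P^a$-martingale if and only if $\operatorname{Cap}(\partial D)=0$.*

*Proof:* By Lemma 1.1, $E^a[Z_t]=E^a[Z_t;\zeta>t]=P^b(\zeta>t)$. ∎

We turn to the driver $a=0$, which leaves $D$ with positive probability.

**Definition 3.3.** In the following, $g:(0,\infty)\to[0,\infty)$ denotes a non-increasing function. A point $z\in\partial D$ is called

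- *good*, if $|b|\le g(\rho)$ near $z$ for some $g$ with $\int_0^1r^5g(r)^2dr<\infty$;
- *bad*, if $|b|\ge g(\rho)$ near $z$ for some $g$ with $\int_0^1r^5g(r)^2dr=\infty$.

The good points and the bad points form relatively open sets $\partial_{\rm good}$ and $\partial_{\rm bad}$.

**Theorem 3.4.** *Let $a=0$.*

(i) *If $\operatorname{Cap}(\partial D\setminus\partial_{\rm good})=0$, then $Z$ is a martingale.*

(ii) *If $\operatorname{Cap}(\partial_{\rm bad})>0$, then $E^0[Z_t]<1$ for all $t>0$.*

*In particular, if every boundary point is good or bad, then $Z$ is a martingale if and only if $\operatorname{Cap}(\partial_{\rm bad})=0$.*

In the lemmas and propositions of Sections 3.2 and 3.3 we fix $n$ and write $u=u^n$. We denote the transition semigroup by $\mathcal P_t$, its generator by $\mathcal L$, and the norm of $L^2(\mu_n)$ by $\|\cdot\|$. The constants in these statements depend only on $d$.

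### 3.2. Sets of Zero Capacity

We begin with an increment bound which is proportional to $m_n$ and does not involve the size of the drift.

**Lemma 3.5.** *Let $\chi\in C_c^\infty(\mathbb R^d)$ have support in a Borel set $S$, and let $|\nabla\chi|\le1/r$. For $0\le t\le1$ and $|x|\le\frac12$,*
$$E|\chi(u(t,x))-\chi(u(0,0))|^{10}\le C\,m_n(S)\,r^{-10}\big(t^{1/4}+|x|^{1/2}\big)^{10}.$$

*Proof: Space increments.* Let $0<x\le\frac12$ and $\lambda\in\mathbb R$. Put
$$\delta=\chi(u_0(x))-\chi(u_0(0)),\qquad B=\tfrac12\lambda^2\int_0^x|\nabla\chi(u_0(x'))|^2dx'.$$
Write $H_n=-\frac12\Delta+U_n$ and $\mathcal Z=\operatorname{Tr}e^{-H_n}$. We have
$$e^{-\lambda\chi}\big(H_n+\tfrac12\lambda^2|\nabla\chi|^2\big)e^{\lambda\chi}=H_n-\Lambda,\qquad\Lambda=\lambda\big(\nabla\chi\cdot\nabla+\tfrac12\Delta\chi\big).$$
The Feynman–Kac formula therefore gives
$$E[e^{\lambda\delta-B}]=\mathcal Z^{-1}\operatorname{Tr}\big(e^{-x(H_n-\Lambda)}e^{-(1-x)H_n}\big).$$

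The operator $\Lambda$ generates a unitary group. By Hölder's inequality, $(e^{-xH_n/j}e^{x\Lambda/j})^j$ has Schatten norm of order $1/x$ at most $\mathcal Z^x$. Trotter's formula and lower semicontinuity of this norm give the same bound for $e^{-x(H_n-\Lambda)}$. A second use of Hölder's inequality yields $E[e^{\lambda\delta-B}]\le1$.

Choose $\lambda=\pm r/\sqrt x$. Then $B\le\frac12$, and
$$E[(\cosh(\lambda\delta)-1)e^{-B}]\le E[1-e^{-B}]\le E[B]\le m_n(S).$$
This proves the claim for $t=0$.

*Time increments.* Let $F(\omega)$ be the average of $\chi(\omega)$ over the arc of length $\sqrt t$ centred at $0$. By the first step, $F(u_0)-\chi(u(0,0))$ and $F(u_t)-\chi(u(t,0))$ satisfy the required bound. By Jensen's inequality, the $L^2(\mathbb T)$-gradient of $F$ satisfies
$$E\|DF(u_0)\|_{L^2(\mathbb T)}^{10}\le t^{-5/2}r^{-10}m_n(S).$$

Compose $F$ with a finite Fourier projection, and apply Itô's formula to $u$ and to its time reversal on $[0,t]$. By reversibility the drift terms cancel, so the increment is half the difference of the terminal values of two martingales. Applying the Burkholder–Davis–Gundy inequality and removing the projection, we get
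$$E|F(u_t)-F(u_0)|^{10}\le Ct^5E\|DF(u_0)\|^{10}_{L^2(\mathbb T)}\le Ct^{5/2}r^{-10}m_n(S).\qquad∎$$

For $Q\in\mathcal D_k$, fix a smooth $\chi_Q:\mathbb R^d\to[0,1]$ which equals $1$ on $Q$, has support in $3Q$, and satisfies $|\nabla\chi_Q|\le C/r_k$.

**Proposition 3.6.** *Let $\alpha_Q\ge0$ vanish for all but finitely many cubes. Put $\beta_k^2=r_k^{-6}\sum_{Q\in\mathcal D_k}\alpha_Q^2m_n(3Q)$. Then*
$$P\Big(\sup_{[0,1]\times\mathbb T}\sum_Q\alpha_Q\chi_Q(u)^5>1\Big)\le C\Big(\sum_k\beta_k^2\Big)^{1/2}.$$

*Proof: Step 1: one scale.* Put $t_k=r_k^4$ and
$$F_k(\omega)=\max_{x\in\mathbb T}\max_{Q\in\mathcal D_k}\alpha_Q\chi_Q(\omega(x))^5.$$
Let $Q\in\mathcal D_k$ and $0<s\le t_k$. We apply Lemma 3.5 and Kolmogorov's chaining estimate on arcs of length $r_k^2$, respectively $\sqrt s$, and sum over the arcs. This gives
$$E\max_x\chi_Q(u_0(x))^{10}\le Cr_k^{-2}m_n(3Q),$$
$$E\max_x|\chi_Q(u_s(x))-\chi_Q(u_0(x))|^{10}\le Cs^{-1/2}(s/t_k)^{5/2}m_n(3Q).$$
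Multiplying by $\alpha_Q^2$ and summing over $Q$, we obtain
$$\|F_k\|^2\le Ct_k\beta_k^2,\qquad E|F_k^{1/5}(u_s)-F_k^{1/5}(u_0)|^{10}\le Ct_k\beta_k^2(s/t_k)^2.$$
For $y,z\ge0$ and $0<\varepsilon\le1$ we have $y^5\le(1+\varepsilon)z^5+C\varepsilon^{-4}|y-z|^5$. Conditioning on $u_0$ therefore shows that
$$\big\|(F_k-(1+\varepsilon)\mathcal P_sF_k)^+\big\|\le C\varepsilon^{-4}t_k^{1/2}\beta_k\,s/t_k. \tag{3.1}$$

*Step 2: a majorant.* Put $s_j=2^{-j}t_k$ and $\theta_j=\prod_{i>j}(1+i^{-2})$. Since $\theta_j\mathcal P_{s_j}F_k\to F_k$ in $L^2(\mu_n)$, telescoping gives
$$F_k=\theta_0\mathcal P_{s_0}F_k+\sum_{j\ge1}\theta_j\mathcal P_{s_j}\big(F_k-(1+j^{-2})\mathcal P_{s_j}F_k\big).$$
Replace each bracket by its positive part. By (3.1) we obtain $F_k\le\sum_{j\ge0}\mathcal P_{s_j}F_{k,j}$ almost everywhere, with
$$\|F_{k,j}\|\le C(1+j)^82^{-j/2}s_j^{1/2}\beta_k.$$
Group the terms according to $i=4k+j$. Then
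$$\sum_kF_k\le G:=\sum_{i\ge0}\mathcal P_{2^{-i}}G_i,\qquad\|G_i\|\le2^{-i/2}\gamma_i,$$
where $\sum_i\gamma_i^2\le C\sum_k\beta_k^2$ by Young's convolution inequality.

*Step 3: summing the scales.* Let $\mathcal E_1$ be the quadratic form of $1-\mathcal L$. By the spectral theorem, $(1-\mathcal L)\mathcal P_s$ has norm at most $3/s$ for $0<s\le2$. Hence
$$\mathcal E_1(G,G)\le3\sum_{i,i'}2^{-|i-i'|/2}\gamma_i\gamma_{i'}\le C\sum_k\beta_k^2.$$
The maximal inequality of Kipnis and Varadhan [17] for stationary reversible processes states that
$$P\Big(\sup_{t\in[0,1]\cap\mathbb Q}|G(u_t)|\ge\lambda\Big)\le C\lambda^{-1}\mathcal E_1(G,G)^{1/2}.$$
Since $\sum_Q\alpha_Q\chi_Q(\omega(x))^5\le3^d\sum_kF_k(\omega)$ and $u$ is continuous, the claim follows. ∎

*Proof of Theorem 3.1 (i):* Fix $\varepsilon>0$. Let $\mathcal C\subset C(K)$ be the convex set of finite sums $\sum\alpha_Q\chi_Q^5$, over cubes meeting $K$, with $\alpha_Q\ge0$ and
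$$\sum_kr_k^{-6}\sum_{Q\in\mathcal D_k}\alpha_Q^2m(3Q)\le\varepsilon.$$
Suppose that $\mathcal C$ is disjoint from the open convex set $\{f\in C(K):f>1\}$. The Hahn–Banach theorem then gives a probability measure $\nu$ on $K$ with $\int f\,d\nu\le1$ for all $f\in\mathcal C$. Thus $\sum\alpha_Q\nu(Q)\le1$ for all admissible coefficients. Optimizing gives $\varepsilon I_m(\nu)\le1$, which contradicts $\operatorname{Cap}(K)=0$.

So some admissible sum exceeds $1$ on a neighbourhood of $K$. Apply Proposition 3.6 to it and let $n\to\infty$. Lemma 2.2 yields $P^*(\zeta\le1,\,\Xi\cap K\ne\emptyset)\le C\sqrt\varepsilon$. Now let $\varepsilon\downarrow0$ and use Lemma 2.3. ∎

### 3.3. Sets of Positive Capacity

Let $E_{x,z}$ denote expectation for the stationary solution conditioned on $u_0(x)=z$. The next lemma changes the value $z$ by a change of measure inside one space-time box.

**Lemma 3.7.** *Let $0<r\le1$, $\varepsilon>0$, $x\in\mathbb T$ and $y\in\mathbb R^d$. Let $J_x$ be the open arc of length $r^2$ centred at $x$. There are a function $R_0^{x,y}\ge0$ of $u_0|_{J_x}$ and a bounded predictable field $h^{x,y}$, vanishing outside $[0,r^4]\times J_x$, such that
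$$R^{x,y}=R_0^{x,y}\,\mathcal E(h^{x,y}\cdot W)_{r^4}$$
has the following properties whenever $|z-y|\le3\sqrt d\,r$.*

(i) *$E_{x,z}[R_0^{x,y}G(u_0)]=E_{x,y}[G(u_0)]$ if $G\ge0$ depends only on the values outside $J_x$.*

(ii) *$E_{x,z}[(R^{x,y})^2]\le C$.*

(iii) *$|E_{x,z}[R^{x,y}G(u_{r^4})]-E_{x,y}[G(u_{r^4})]|\le\varepsilon\operatorname{Lip}(G)$ if $G$ is bounded and Lipschitz for the uniform norm.*

*Proof:* Let $q_t$ be the kernel of $e^{-tH_n}$, where $H_n=-\frac12\Delta+U_n$. It is jointly log-concave in its two arguments [3, Section 6]. Given $u_0(x)=z$, the process
$$X_s=(u_0(x+s),u_0(x-s)),\qquad s\le\ell:=r^2/4,$$
is a diffusion in $\mathbb R^{2d}$ with unit diffusion matrix and drift $\nabla\log q_{1-2s}$. The conditional law of the remaining arc depends only on $X_\ell$.

Apply Lemma B.1 with starting points $(z,z)$ and $(y,y)$. We obtain a density $R_0$ with $E_{x,z}[R_0^2]\le C$ and a loop $\tilde u_0$. Under the measure weighted by $R_0$, this loop has law $\mu_n(\,\cdot\mid\omega(x)=y)$. Moreover, $|\tilde u_0-u_0|\le C_1r$, and $\tilde u_0=u_0$ outside $[x-\ell,x+\ell]$. This proves (i).

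Choose a smooth $\eta:\mathbb T\to[0,1]$ with support in $J_x$, equal to $1$ on $[x-\ell,x+\ell]$, and with $|\eta''|\le Cr^{-4}$. On $[0,r^4]\times\mathbb T$ put
$$\psi=C_1r(1-t/r^4)\eta+\varepsilon,\qquad\gamma=\big(\tfrac12\partial_x^2\psi-\partial_t\psi\big)^+/\psi.$$
Starting from $\tilde u_0$, solve
$$\partial_t\tilde u=\tfrac12\partial_x^2\tilde u-\tfrac12\nabla U_n(\tilde u)-h+\dot W,\qquad h=\gamma(\tilde u-u).$$
By convexity of $U_n$ and Lemma A.1, we have $|\tilde u-u|\le\psi$. Hence $|h|\le Cr^{-3}\mathbf 1_{J_x}$ and $\iint|h|^2\le C$, which gives (ii).

By Girsanov's theorem, $E_{x,z}[R\,G(\tilde u_{r^4})]=E_{x,y}[G(u_{r^4})]$. Since $|\tilde u_{r^4}-u_{r^4}|\le\varepsilon$, (iii) follows. On $\{|u_0(x)-y|>3\sqrt d\,r\}$ we set $h=0$. All objects can be chosen jointly measurable in $(x,y)$. ∎

**Proposition 3.8.** *Let $\nu$ be a compactly supported probability measure and $N\in\mathbb N$. Put*
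$$f=\sum_{Q\in\mathcal D_N}\frac{\nu(Q)}{m_n(3Q)}\mathbf 1_{3Q},\qquad w_k=\sum_{Q\in\mathcal D_k}\frac{\nu(Q)^2}{m_n(3Q)},\qquad F(\omega)=\int_{\mathbb T}f(\omega(x))\,dx.$$
*Then $\int f\,dm_n=1$ and*
$$E\Big(\int_0^1F(u_t)\,dt\Big)^2\le C\sum_{k\le N}r_k^6w_k.$$

*Proof:* Fix $k\le N$. Grouping the cubes of $\mathcal D_N$ by their ancestors gives $f\,m_n=\sum_{Q\in\mathcal D_k}\nu_Q$, where $\nu_Q$ has mass $\nu(Q)$ and is carried by $3Q$. Apply Lemma 3.7 with $r=r_k$, and put
$$Y_x=\sum_{Q\in\mathcal D_k}\frac{\mathbf 1_{3Q}(u_0(x))}{m_n(3Q)}\int R^{x,y}\,\nu_Q(dy).$$
At most $3^d$ summands are non-zero, so part (ii) of the lemma gives $E[Y_x^2]\le Cw_k$.

Suppose that $x$ and $x'$ have distance at least $r_k^2$. Then $h^{x,y}$ and $h^{x',y'}$ have disjoint supports, so the product of their stochastic exponentials has conditional mean one given $u_0$. Using part (i) first at $x$ and then at $x'$, we obtain
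$$E[Y_xY_{x'}]=E[f(u_0(x))f(u_0(x'))]=:\kappa(x-x').$$
In particular, $\kappa(x)\le Cw_k$ for $|x|\ge r_k^2$. This holds for every $k\le N$. Consequently,
$$E\Big(\int_{\mathbb T}Y_x\,dx\Big)^2\le Cr_k^2w_k+\int_{|x|\ge r_k^2}\kappa(x)\,dx\le C\Sigma_k,\qquad\Sigma_k:=\sum_{j\le k}r_j^2w_j.$$

By part (iii), the scalar product $\langle F,\mathcal P_{r_k^4}G\rangle$ differs from $E[G(u_{r_k^4})\int Y_x\,dx]$ by at most $\varepsilon\operatorname{Lip}(G)$. Apply the Cauchy–Schwarz inequality and let $\varepsilon\downarrow0$. Since bounded Lipschitz functions are dense in $L^2(\mu_n)$, we get $\|\mathcal P_{r_k^4}F\|^2\le C\Sigma_k$.

Moreover, $\kappa\le\int f^2dm_n\le3^dw_N$, which gives $\|F\|^2\le C\Sigma_N$. As $t\mapsto\|\mathcal P_tF\|$ is non-increasing,
$$E\Big(\int_0^1F(u_t)\,dt\Big)^2\le2\int_0^1\|\mathcal P_{t/2}F\|^2dt\le C\sum_{k\le N}r_k^4\Sigma_k\le C\sum_{k\le N}r_k^6w_k.\qquad∎$$

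*Proof of Theorem 3.1 (ii):* Take $\nu$ with compact support in $O$ and $I_m(\nu)<\infty$. Let $B_s$ be the open ball of radius $s$ around a fixed point of $\operatorname{supp}\nu$. Choose $\delta>0$ with $\bar B_{6\delta}\cap\partial D\subset O$. After restricting and normalizing $\nu$, we may assume that it is carried by $\bar B_{\delta/2}$. For large $N$, the function $f$ of Proposition 3.8 then vanishes outside $B_\delta$.

Put $\Gamma=\{\omega:\omega(\mathbb T)\subset B_{5\delta}\}$ and fix $y_0\in D\cap B_\delta$. Conditioned on $\omega(0)=y_0$, a $\mu_n$-loop stays within distance $\delta$ of $y_0$ with probability at least some $c>0$. The constant is independent of $n$, because $U_1\le U_n$ everywhere and $U_n\le U$ on $D$.

For $z\in B_\delta$, use the coupling of loops from the proof of Lemma 3.7, with $\ell=\frac14$ and $y=y_0$. It moves the loop by at most $\sqrt2|z-y_0|<3\delta$. By the Cauchy–Schwarz inequality,
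$$c\le E_{0,z}[R_0;\,u^n_0\in\Gamma]\le C\,\mu_n(\Gamma\mid\omega(0)=z)^{1/2}.$$
Therefore $S=\int_0^1\mathbf 1_\Gamma(u^n_t)F(u^n_t)\,dt$ satisfies $E[S]\ge c$. Proposition 3.8 and the convergence $m_n\to m$ give $E[S^2]\le CI_m(\nu)$ for $n\ge n(N)$. Hence $P(S>0)\ge c_0>0$ for these $n$, with $c_0$ independent of $N$.

Let $\chi$ be smooth, equal to $1$ on $B_{5\delta}$, and supported in $B_{6\delta}$. We apply Lemma 3.5 and Kolmogorov's theorem. For all large integers $M$, uniformly in $n$, with probability at least $1-c_0/2$ we have
$$|\chi(u^n(t,x))-\chi(u^n(s,x))|<1\quad\text{for all }x\in\mathbb T\text{ and }s,t\le1\text{ with }|t-s|\le1/M.$$
Split $[0,1]$ into $M$ intervals and use stationarity. With probability at least $c_0/(2M)$, the process $u^n$ stays in $B_{6\delta}$ during $[0,1/M]$ and comes within distance $3\sqrt d\,r_N$ of $\partial D$ in that time.

Let $n\to\infty$ using Lemma 2.2, and then let $N\to\infty$. We obtain $P^*(\zeta\le1/M,\,\Xi\subset O)\ge c_0/(2M)$, and Lemma 2.3 finishes the proof. ∎

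### 3.4. Good and Bad Boundary Points

Theorem 3.4 rests on two lemmas. They show that, before the exit time, the set $\{\rho(u)\le r\}$ has space-time volume of order $r^6$.

We use the following observation. If $\omega\in C(\mathbb T;D)$ and $\tau,\lambda>0$, then
$$|\{\rho(p_\tau*\omega)\le\lambda\}|\le2\,|\{\rho(\omega)\le2\lambda\}|. \tag{3.2}$$
Indeed, concavity gives $p_\tau*\rho(\omega)\le\lambda$ on the first set. By Markov's inequality, $p_\tau*\mathbf 1_{\{\rho(\omega)\le2\lambda\}}\ge\frac12$ there. Integrating over $\mathbb T$ gives (3.2).

**Lemma 3.9.** *Let $u$ solve (1.2), and let $\sigma\le\zeta\wedge T$ be a stopping time. Suppose that $|b(u)|\le g(\rho(u))$ before $\sigma$, where $g$ is non-increasing and $r^3g(r)\to0$ as $r\downarrow0$. Then there is a constant $C$ such that*
$$\vartheta(r):=E\int_0^\sigma|\{\rho(u_t)\le r\}|\,dt\le Cr^6\qquad\text{for all }r>0.$$

*Proof:* We may stop in addition when $\min_x\rho(u_t(x))$ reaches a small positive level, provided our bound does not depend on that level. So we may assume that $M:=\sup_r\vartheta(r)/r^6<\infty$.

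Put $\eta(r)=\sup_{s\le r}s^3g(s)$. Let $r\le1$ satisfy $\eta(r)\le1$, put $\tau=r^4$, and fix $K\ge6$. Define
$$J(I)=\int_{I\cap[0,\sigma)}\int_{\mathbb T}|b(u)|\mathbf 1_{\{\rho(u)\le r\}}\,dx\,ds,\qquad J_t=J([t,t+\tau]).$$
A dyadic decomposition gives
$$E[J(\mathbb R_+)]\le\sum_{j\ge0}g(2^{-j-1}r)\,\vartheta(2^{-j}r)\le C\eta(r)Mr^3. \tag{3.3}$$

*Step 1: one time interval.* Work on $\{\sigma>t\}$, and let $E_t,P_t$ denote conditioning on the past at time $t$. On $S=\{\sigma>t+\tau\}$ we have
$$u_{t+\tau}=v+w_1+w_2,\qquad v=p_\tau*u_t+\mathcal N^t_{t+\tau}.$$
Here $w_1$ and $w_2$ are the contributions of the drift on $\{\rho(u)>r\}$ and $\{\rho(u)\le r\}$. They satisfy $|w_1|\le r$ and $\int|w_2|\,dx\le J_t$. Put
$$\Theta=\{x:\rho(p_\tau*u_t(x))\le Kr\},\qquad\Psi=r^{-2}|\Theta|,\qquad Y=r^{-2}\int_\Theta1\wedge\big(-\rho(v)/r-1\big)^+dx.$$

At each point, $\mathcal N^t_{t+\tau}$ is an isotropic Gaussian vector with variance of order $r^2$. Bounding $\rho$ by an affine function, we get $P_t(\rho(v(x))\le-2r)\ge c_K$ for $x\in\Theta$. Thus $E_t[Y]\ge c_K\Psi$.

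The integrand of $Y$ is $r^{-1}$-Lipschitz in $v$, and the heat semigroup contracts $L^2(\mathbb T)$. The Gaussian Poincaré inequality therefore gives
$$\operatorname{Var}_t(Y)\le r^{-4}\,\tau\,r^{-2}|\Theta|=\Psi.$$
On $S$ we have $\rho(u_{t+\tau})>0$, hence $-\rho(v)\le r+|w_2|$ and $Y\le r^{-3}J_t$. Estimating the covariance of $Y$ and $\mathbf 1_S$, we obtain
$$c_K\Psi P_t(S)\le r^{-3}E_t[J_t]+\big(\Psi P_t(S)P_t(S^c)\big)^{1/2}.$$
It follows that
$$|\Theta|\,P_t(S)\le C_K\big(r^{-1}E_t[J_t]+r^2P_t(S^c)\big). \tag{3.4}$$

On $S$,
$$\{\rho(u_{t+\tau})\le r\}\subset\Theta\,\cup\,\{|w_2|>r\}\,\cup\,\{x\notin\Theta:\rho(v(x))\le3r\}.$$
The second set has measure at most $J_t/r$. By Gaussian tails and (3.2), the conditional mean measure of the third is at most
$$C\sum_{L\in\{K,2K,4K,\dots\}}e^{-cL^2}|\{\rho(u_t)\le4Lr\}|.$$

*Step 2: integration in time.* Take expectations on $\{\sigma>t\}$ and integrate over $t\ge0$. Note that $\int P(t<\sigma\le t+\tau)\,dt\le\tau$ and $\int J_t\,dt\le\tau J(\mathbb R_+)$. By (3.3) and (3.4), times after $\tau$ contribute at most
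$$r^6\big(C_K+C_K\eta(r)M+\varepsilon_KM\big)$$
to $\vartheta(r)$, where $\varepsilon_K=C\sum_LL^6e^{-cL^2}\to0$ as $K\to\infty$.

For $t\le\tau$, use the same decomposition from time zero, together with $\rho(p_t*u_0)\ge\min\rho(u_0)>0$. For small $r$, these times contribute at most
$$\tau\big(Ce^{-c/r^2}+r^{-1}E[J_0]\big)\le Cr^6(1+\eta(r)M).$$
Choose first $K$ large and then $r_0$ small. We get $\vartheta(r)/r^6\le C+M/2$ for $r\le r_0$. Since $\vartheta\le T$, it follows that $M\le2C+Tr_0^{-6}$. ∎

**Lemma 3.10.** *Let $g\ge0$ be non-increasing with $\int_0^1r^5g(r)^2dr=\infty$. Then $P^0$-a.s. on $\{\zeta<\infty\}$,*
$$\int_0^\zeta\!\!\int_{\mathbb T}g(\rho(u))^2\,dx\,dt=\infty.$$

*Proof:* Let $v$ be the global solution of the linear equation, and put $\mathcal O(s)=\int_0^\zeta|\{\rho(v_t)\le s\}|\,dt$. Fix $T$. For small $r$ and $\tau=r^4$, define
$$G(t,x)=r^{-1}\sup\big\{|\mathcal N^t_{t+s}(x')|:s\le3\tau,\ |x'-x|\le2r^2\big\}.$$
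This variable is independent of the past at time $t$. By Dudley's and Borell's inequalities, $P(G(t,x)>L)\le Ce^{-cL^2}$, uniformly in $r$.

Suppose that $3\tau\le\zeta\le T$. Choose $x^*$ with $v(\zeta,x^*)\in\partial D$, and an affine $\pi\ge\rho$ with $|\nabla\pi|=1$ which vanishes at this boundary point. Let $(t,x)$ belong to
$$\Pi=[\zeta-3\tau,\zeta-2\tau]\times[x^*-r^2,x^*+r^2].$$
The mild formulation gives $p_{\zeta-t}*\pi(v_t)(x^*)\le rG(t,x)$.

For $\tau/2\le s\le\tau$ and $|x'-x^*|\le r^2$ we have $p_s(x'-\cdot)\le C_1p_{\zeta-t}(x^*-\cdot)$. Since $\pi(v_t)\ge0$, it follows for these $s,x'$ that
$$\rho(p_s*v_t(x'))\le C_1rG(t,x),\qquad\rho(v(t+s,x'))\le(C_1+1)rG(t,x).$$

If $G\le K$ somewhere on $\Pi$, the second bound gives $\mathcal O((C_1+1)Kr)\ge r^6$. Otherwise, the first bound shows that $\Pi$ is contained in
$$\big\{(t,x):t<\zeta\wedge T,\ G(t,x)>K,\ \rho(p_\tau*v_t(x))\le C_1rG(t,x)\big\}.$$
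Split this set according to the dyadic size of $G$. Independence, (3.2) and Lemma 3.9 with $b=0$ bound its expected area by $\varepsilon_Kr^6$, where $\varepsilon_K\to0$ as $K\to\infty$. Since $|\Pi|=2r^6$, Markov's inequality gives
$$P\big(3r^4\le\zeta\le T,\ \mathcal O((C_1+1)Kr)<r^6\big)\le\varepsilon_K.$$

Let $\Omega'\subset\{\zeta\le T\}$ have positive probability. Choosing $K$ large, we find that $E[\mathcal O(s);\Omega']\ge cs^6$ for all small $s$. As $g$ is non-increasing, this implies
$$E\Big[\int_0^\zeta\!\!\int_{\mathbb T}g(\rho(v))^2\,dx\,dt;\ \Omega'\Big]=\infty.$$
So the integral cannot be bounded on any such event, and the claim follows. ∎

*Proof of Theorem 3.4:* (i). Fix $T$. By Theorem 3.1 (i), the values of $u$ before $\zeta\wedge T$ lie $P^b$-a.s. in a compact subset of $D\cup\partial_{\rm good}$. Choose increasing compact subsets $K_j$ of this set which eventually contain each of its compact subsets. Let $\sigma_j$ be the minimum of $\zeta\wedge T$ and the exit time of $K_j$. Then $\sigma_j=\zeta\wedge T$ eventually.

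By compactness, $|b|\le g(\rho)$ on $K_j\cap D$ for a single non-increasing $g$ with $\int_0^1r^5g^2dr<\infty$. Since $r^6g(r)^2\le6\int_0^rs^5g^2ds\to0$, Lemma 3.9 applies and gives
$$E^b[A_{\sigma_j}]\le Tg(1)^2+C\sum_{k\ge0}r_k^6g(r_{k+1})^2<\infty.$$
Hence $P^b(A_T<\infty)=1$, and Lemma 1.1 gives the claim.

(ii). Restricting a measure of finite energy, we find an open ball $B$ such that $O=B\cap\partial D$ has positive capacity and $|b|\ge g(\rho)$ on $B\cap D$, with $g$ as in Lemma 3.10. Put $G=\{\zeta\le t,\,\Xi\subset O\}$.

On $G$, all values of $u$ sufficiently close to $\partial D$ lie in $B$. So Lemma 3.10 gives $A_t=\infty$, and hence $Z_t=0$, $P^0$-a.s. on $G$. By Lemma 1.1, $P^b(G\cap\{A_t<\infty\})=0$. Theorem 3.1 (ii) now yields
$$E^0[Z_t]=P^b(A_t<\infty)\le1-P^b(G)<1.\qquad∎$$

## 4. A Case Study: Martingality in Terms of Integral Tests

We first evaluate the capacity when the ground state is controlled by the distance to the boundary.

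**Lemma 4.1.** *Let $\Phi$ be positive and non-decreasing, and put $\mathcal I=\int_{0+}r^4\Phi(r)^{-2}dr$.*

(i) *If $\mathcal I<\infty$ and $\varphi\ge c\,\Phi(\rho)$ near $z\in\partial D$, then every neighbourhood of $z$ in $\partial D$ has positive capacity.*

(ii) *If $\mathcal I=\infty$ and $\varphi\le C\Phi(\rho)$ near a compact set $K\subset\partial D$, then $\operatorname{Cap}(K)=0$.*

*Proof:* The boundary is locally a Lipschitz graph, so a compact part of it meets at most $Cr_k^{1-d}$ cubes $Q\in\mathcal D_k$. Each of them has surface measure at most $Cr_k^{d-1}$. For such a cube, $\rho\le Cr_k$ on $3Q$, and $3Q$ contains a ball of radius $cr_k$ on which $\rho\ge cr_k$.

In (i), normalized surface measure near $z$ therefore has energy at most $C+C\sum_kr_k^5\Phi(cr_k)^{-2}<\infty$.

In (ii), every probability measure $\nu$ on $K$ satisfies $\sum_{Q\in\mathcal D_k}\nu(Q)^2\ge cr_k^{d-1}$. Its energy is at least $c\sum_{k\ge k_0}r_k^5\Phi(Cr_k)^{-2}=\infty$. ∎

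### 4.1. Scalar Equations

Let $D$ be an interval and let $b$ be any non-increasing, locally Lipschitz function. For a finite endpoint $e$, let $b_e(s)$ and $V_e(s)$ be the values of $b$ and $V$ at distance $s$ from $e$. Add a constant to $V$ so that $V_e\ge0$ near $0$. Let $\Phi_e$ be a positive solution near $0$ of
$$\tfrac12\Phi_e''=V_e\Phi_e,\qquad\Phi_e(0+)=0.$$

**Theorem 4.2.** (i) *The endpoint $e$ is reached with positive $P^b$-probability if and only if $\int_{0+}s^4\Phi_e(s)^{-2}ds<\infty$.*

(ii) *For $a=0$, the process $Z$ is a martingale if and only if every finite endpoint $e$ satisfies*
$$\int_{0+}s^5b_e(s)^2ds<\infty\qquad\text{or}\qquad\int_{0+}\frac{s^4}{\Phi_e(s)^2}\,ds=\infty.$$

*Proof:* Let $\psi$ solve the same differential equation with $\psi(s_0)=1$ and $\psi'(s_0)=0$, for a small $s_0$. On $(0,s_0]$ it is non-increasing and at least $1$. Up to a factor, $\Phi_e(s)=\psi(s)\int_0^s\psi^{-2}$. Thus $\Phi_e$ exists, is convex and increasing, and satisfies $\Phi_e(s)\psi(s)\le s$.

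We use a classical perturbation result [14, Section XI.9]. If the potential is changed by a function $q$ with $\int_{0+}\Phi_e\psi|q|\,ds<\infty$, then the new equation has solutions asymptotic to $\Phi_e$ and to $\psi$.

The ground state solves such an equation with bounded $q$, and it vanishes at $e$. Hence it is comparable to $\Phi_e(\rho)$ near $e$. Now (i) follows from Lemma 4.1 and Theorem 3.1.

By monotonicity, $|b_e|$ is bounded or non-increasing near $0$. So $e$ is good if $\int_{0+}s^5b_e^2\,ds<\infty$ and bad otherwise. Theorem 3.4 gives (ii). ∎

**Example.** Let $D=(0,\infty)$, $a=0$, and $b(y)=\kappa y^{-\alpha}$ with $\kappa,\alpha>0$. Sturm comparison with power solutions gives the following.

- If $\alpha<3$, zero is good. Both equations can explode, and $Z$ is a martingale.
- If $\alpha=3$, zero is bad and $\Phi(y)=y^\theta$, where $\theta>1$ and $\theta(\theta-1)=2\kappa$. Zero is reached, and $Z$ is strict, exactly when $\theta<5/2$, that is, $\kappa<15/8$. This is the periodic version of the threshold conjectured in [9].
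- If $\alpha>3$, then $\Phi(y)\le Cy^{5/2}$ near zero. Zero is not reached, and $Z$ is a martingale.

Both ends of the range of strictness can be resolved further. Put $L=\log(1/y)$ and let $\gamma>0$.

If $b=y^{-3}L^{-\gamma}$ near zero, then $\Phi\ge cy^2$, so zero is reached. Hence $Z$ is strict if and only if $\gamma\le\frac12$.

If $b=y^{-3}(15/8-\gamma/L)$ near zero, then $V$ differs by $O(y^{-2}L^{-2})$ from the potential which has the solution $y^{5/2}L^{\gamma/2}$. By the perturbation result, $\Phi$ is comparable to this function. Hence $Z$ is strict if and only if $\gamma>1$.

### 4.2. Repelling Strings

**Corollary 4.3.** *Let $d\ge2$, $D=\{y_1<\dots<y_d\}$ and $V(y)=\kappa\sum_{i<j}(y_j-y_i)^{-2}$ with $\kappa>0$. The components of (1.2) collide with positive probability if and only if $\kappa<15/4$. For $a=0$, the process $Z$ is a martingale if and only if $\kappa\ge15/4$.*

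*Proof:* By [4], the ground state is proportional to
$$e^{-|y|^2/\sqrt2}\prod_{i<j}(y_j-y_i)^\theta,\qquad\theta>1,\quad\theta(\theta-1)=\kappa.$$
Thus $\varphi\le C\rho^\theta$ on bounded sets, and $\varphi\ge c\rho^\theta$ near points where exactly two coordinates agree. By Lemma 4.1, $\operatorname{Cap}(\partial D)>0$ if and only if $\theta<5/2$, that is, $\kappa<15/4$. Moreover,
$$b(y)\cdot(1,2,\dots,d)=\kappa\sum_{i<j}\frac{j-i}{(y_j-y_i)^3}\ge c\,\rho(y)^{-3},$$
so every boundary point is bad. Theorems 3.1 and 3.4 give the claims. ∎

## Appendix A. A Maximum Principle

**Lemma A.1.** *Let $e$ be a continuous $\mathbb R^d$-valued mild solution of $\partial_te=\frac12\partial_x^2e+f$ on $[0,T]\times\mathbb T$, with $f$ bounded. Suppose that $f\cdot e\le(\alpha-\gamma|e|)|e|$, where $\alpha\ge0$ is constant and $\gamma\ge0$ is continuous. If $\psi$ is smooth, $|e_0|\le\psi_0$, and $\partial_t\psi\ge\frac12\partial_x^2\psi+\alpha-\gamma\psi$, then $|e|\le\psi$.*

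*Proof:* Apply the chain rule to the convex function $(|e|^2+\delta)^{1/2}$ and let $\delta\downarrow0$. This gives $\partial_t|e|\le\frac12\partial_x^2|e|+\alpha-\gamma|e|$ in the weak sense. The scalar comparison principle finishes the proof. ∎

**Lemma A.2.** *Under the Standing Assumption, the solution of (1.2) is a.s. bounded on $[0,\zeta\wedge T)\times\mathbb T$ for every $T$.*

*Proof:* Let $\bar B\subset D$ be a closed ball with centre $y_0$ and radius $\varepsilon$. Pathwise, split $[0,T]$ into finitely many intervals $[s,s']$ on which $|\mathcal N^s|\le\varepsilon$. On such an interval, $e=u-\mathcal N^s-y_0$ solves $\partial_te=\frac12\partial_x^2e+b(u)$ before $\zeta$. By monotonicity,
$$b(u)\cdot e\le b(y_0+\mathcal N^s)\cdot e\le|e|\sup_{\bar B}|b|.$$
By Lemma A.1, $\max_x|e|$ grows at most linearly on the interval. ∎

## Appendix B. Coupling and the Ground State

The first lemma is the coupling by change of measure of [1].

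**Lemma B.1.** *Consider $dX=dB+\beta(s,X)\,ds$ on an open subset of Euclidean space, for $s\in[0,\ell]$. Suppose that $\beta$ is continuous and locally Lipschitz in space, that $(\beta(s,x)-\beta(s,x'))\cdot(x-x')\le0$, and that no solution explodes. Let $X_0=z$, and let $y$ be another starting point.*

*Then there are a process $\tilde X$ and a probability density $R$, both measurable functions of $(y,X)$, such that*
$$|\tilde X_s-X_s|\le(1-s/\ell)|y-z|,\qquad E[R^2]\le e^{|y-z|^2/\ell},$$
*and under $R\cdot P$ the process $\tilde X$ is a solution started at $y$.*

*Proof:* Solve the random differential equation
$$e'=\beta(s,X+e)-\beta(s,X)-h,\qquad h=\frac e{\ell-s},\qquad e_0=y-z,$$
until $\tilde X=X+e$ leaves the domain, and put $h=0$ afterwards. Monotonicity gives $|e_s|\le(1-s/\ell)|y-z|$, hence $|h|\le|y-z|/\ell$. So $R=\mathcal E(h\cdot B)_\ell$ satisfies the moment bound. By Girsanov's theorem, $\tilde X$ solves the equation under $R\cdot P$. In particular, it does not leave the domain. ∎

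**Lemma B.2.** *On each bounded subset of $D$, the density of $m$ lies between two positive multiples of $\varphi^2$.*

*Proof:* Let $q_t$ be the kernel of $e^{-tH}$ and $\lambda_0$ the lowest eigenvalue. By the Feynman–Kac formula, $m(dy)$ is proportional to $q_1(y,y)\,dy$.

The semigroup $T_tf=e^{\lambda_0t}\varphi^{-1}e^{-tH}(\varphi f)$ belongs to the non-explosive diffusion in $D$ with drift $\nabla\log\varphi$, and it preserves $\varphi^2dy$. The function $\varphi$ is log-concave [3, Section 6]. Lemma B.1 therefore gives Wang's Harnack inequality [24]:
$$(T_{1/2}f(y))^2\,e^{-2|y-z|^2}\le T_{1/2}(f^2)(z).$$
Integrate it against $\varphi(z)^2dz$, and use $f=1$ for the lower bound. We obtain
$$1\le\sup_{\int f^2\varphi^2\le1}(T_{1/2}f(y))^2=\frac{e^{\lambda_0}q_1(y,y)}{\varphi(y)^2}\le\Big(\int_De^{-2|y-z|^2}\varphi(z)^2dz\Big)^{-1}.$$
The right-hand side is bounded on bounded sets. ∎

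## References

[1] M. Arnaudon, A. Thalmaier, F.-Y. Wang. Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below. *Bull. Sci. Math.* 130 (2006).

[2] E. Bayraktar, H. Xing. Necessary and sufficient conditions for the martingale property of stochastic exponentials driven by multi-dimensional diffusions. arXiv:2611.07083.

[3] H. J. Brascamp, E. H. Lieb. On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. *J. Funct. Anal.* 22 (1976).

[4] F. Calogero. Solution of the one-dimensional $N$-body problems with quadratic and/or inversely quadratic pair potentials. *J. Math. Phys.* 12 (1971).

[5] D. Criens, K. Glau. Martingale property in terms of semimartingale problems. arXiv:1605.08804.

[6] D. Criens, K. Glau. Absolute continuity of semimartingales. *Electron. J. Probab.* 23 (2018).

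[7] R. C. Dalang, D. Khoshnevisan, E. Nualart. Hitting probabilities for systems of non-linear stochastic heat equations with additive noise. *ALEA* 3 (2007).

[8] R. C. Dalang, C. Mueller, Y. Xiao. Polarity of points for Gaussian random fields. *Ann. Probab.* 45 (2017).

[9] R. C. Dalang, C. Mueller, L. Zambotti. Hitting properties of parabolic s.p.d.e.'s with reflection. *Ann. Probab.* 34 (2006).

[10] G. Da Prato, J. Zabczyk. *Ergodicity for Infinite Dimensional Systems.* Cambridge University Press, 1996.

[11] J. Fröhlich, B. Simon, T. Spencer. Infrared bounds, phase transitions and continuous symmetry breaking. *Comm. Math. Phys.* 50 (1976).

[12] T. Funaki. Random motion of strings and related stochastic evolution equations. *Nagoya Math. J.* 89 (1983).

[13] Y. Hakiki, C. Y. Lee, Y. Xiao. Polarity of points for Gaussian random fields in critical dimension. arXiv:2604.08129.

[14] P. Hartman. *Ordinary Differential Equations.* Wiley, 1964.

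[15] L. I. Hedberg, T. H. Wolff. Thin sets in nonlinear potential theory. *Ann. Inst. Fourier* 33 (1983).

[16] T. Jeulin. *Semi-martingales et grossissement d'une filtration.* Lecture Notes in Math. 833, Springer, 1980.

[17] C. Kipnis, S. R. S. Varadhan. Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. *Comm. Math. Phys.* 104 (1986).

[18] T. J. Lyons, W. Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. *Astérisque* 157–158 (1988).

[19] A. Mijatović, M. Urusov. On the martingale property of certain local martingales. *Probab. Theory Related Fields* 152 (2012).

[20] C. Mueller. Long-time existence for signed solutions of the heat equation with a noise term. *Probab. Theory Related Fields* 110 (1998).

[21] C. Mueller, E. Pardoux. The critical exponent for a stochastic PDE to hit zero. In *Stochastic Analysis, Control, Optimization and Applications*, Birkhäuser, 1999.

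[22] C. Mueller, R. Tribe. Hitting properties of a random string. *Electron. J. Probab.* 7 (2002).

[23] J. Ruf. The martingale property in the context of stochastic differential equations. *Electron. Commun. Probab.* 20 (2015).

[24] F.-Y. Wang. Logarithmic Sobolev inequalities on noncompact Riemannian manifolds. *Probab. Theory Related Fields* 109 (1997).

[25] L. Zambotti. Integration by parts on $\delta$-Bessel bridges, $\delta>3$, and related SPDEs. *Ann. Probab.* 31 (2003).
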